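\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\ift}{ift}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cp}{\mathbin{\Box}}

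\title{Zero forcing number and maximum nullity\\ are polynomially equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zero forcing number $\Z(G)$ was introduced as an upper bound for the maximum nullity $\M(G)$. A converse is proved: $\Z(G)\le 15\M(G)^3$ for every graph $G$, with a similar bound in the positive semidefinite case. The proof combines an Erd\H{o}s--P\'osa theorem for forts with a quadratic bound on treewidth in terms of Colin de Verdi\`ere's parameter $\nu$. Each of these two bounds is optimal up to a constant factor. The inequality $\Z(G\cp H)\ge(\Z(G)\Z(H)/6)^{2/3}$ is derived for all Cartesian products. Graphs whose fort number exceeds their maximum nullity are constructed, answering a question of Cameron, Hogben, Kenter, Mojallal and Schuerger.
\end{abstract}

\section{Introduction}

This paper shows that the zero forcing number of a graph determines its maximum nullity up to a polynomial. Graphs are finite and simple and have at least one vertex. Suppose that some vertices of a graph $G$ are filled. A filled vertex with exactly one unfilled neighbor may \emph{force} that neighbor, which then becomes filled. A set from which all of $V(G)$ can be filled in this way is a \emph{zero forcing set}, and the least size of such a set is the \emph{zero forcing number} $\Z(G)$.

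The parameter comes from linear algebra. Let $\Sym(G)$ consist of the real symmetric matrices indexed by $V(G)$ whose off-diagonal entries are nonzero exactly on the edges of $G$. The \emph{maximum nullity} $\M(G)$ is the largest nullity, or equivalently the largest eigenvalue multiplicity, of a matrix in $\Sym(G)$. A null vector that vanishes on a zero forcing set vanishes everywhere, and this gives the founding result of the subject.

\begin{theorem}[\cite{aim}]\label{t:aim}
For every graph $G$, $\M(G)\le\Z(G)$.
\end{theorem}

Much of the later literature asks how accurate this bound is; see \cite{HLS}. Equality holds for trees and many other families. It fails for the pentasun $C_5\circ K_1$, and the results of \cite{HHMS} show that it fails for almost all graphs. The graphs with $\M(G)\le2$ have been classified \cite{Fiedler,JLS}. To our knowledge, however, it was not known whether $\Z(G)$ is bounded by any function of $\M(G)$. Our main result is that a cubic polynomial suffices. It also covers the positive semidefinite analogues $\M_+(G)\le\Z_+(G)$ of \cite{param}, whose definitions are recalled in Section~\ref{s:forts}.

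\begin{theorem}\label{t:main}
For every graph $G$,
\[
\Z(G)\le 15\M(G)^3\qquad\text{and}\qquad \Z_+(G)\le5\M_+(G)^3 .
\]
\end{theorem}

The proof shows that a large zero forcing number always has one of two causes, and that each cause produces a matrix of large nullity.

The first cause is a large packing of forts. A \emph{fort} is a nonempty set $F\subseteq V(G)$ such that no vertex outside $F$ has exactly one neighbor in $F$. A set is zero forcing if and only if it meets every fort \cite{BFH}. Cameron, Hogben, Kenter, Mojallal and Schuerger \cite{CHKMS} studied the dual packing problem. They defined the \emph{fort number} $\ft(G)$ as the largest number of pairwise disjoint forts, and the \emph{fractional zero forcing number} $\Z^*(G)$ as the value of the linear relaxation, so that $\ft(G)\le\Z^*(G)\le\Z(G)$. We call a family of forts \emph{independent} if its members are pairwise disjoint and no edge joins two of them. The \emph{independent fort number} $\ift(G)$ is the largest size of such a family. Let $\tw(G)$ denote the treewidth of $G$.

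\begin{theorem}\label{t:EP}
For every graph $G$, $\ift(G)\le\M(G)$ and $\Z(G)\le 3(\tw(G)+1)\ift(G)$.
\end{theorem}

The second cause is therefore large treewidth. A matrix $A\in\Sym(G)$ has the \emph{Strong Arnold Property} if $X=0$ is the only symmetric matrix that satisfies $AX=0$ and vanishes on the diagonal and on the edges of $G$. Colin de Verdi\`ere \cite{CdV} defined $\nu(G)$ as the largest nullity of a positive semidefinite matrix in $\Sym(G)$ with this property. Thus $1\le\nu(G)\le\M_+(G)\le\M(G)$. He proved that $\nu$ is minor monotone, that $\nu(G)\le\tw(G)+1$, and that $\nu$ grows linearly with the side of a triangular grid. Hence any excluded grid theorem bounds $\tw(G)$ in terms of $\nu(G)$. Up to logarithmic factors, that route gives exponent $9$ by \cite{CT} and exponent $6$ by the recent preprint \cite{Haj}. We avoid grids and obtain the correct exponent.

\begin{theorem}\label{t:tw}
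For every graph $G$, $\tw(G)\le\nu(G)^2+5\nu(G)-2$. This is best possible up to a constant factor.
\end{theorem}

We also obtain results on two problems considered in \cite{CHKMS}.

\begin{itemize}
\item Following a question in \cite{HLS}, it is conjectured in \cite{CHKMS} that $\Z(G\cp H)\ge\Z(G)\Z(H)+1$ when both factors have an edge. The bound proved there for all such pairs, in terms of $\Z(G)$ and $\Z(H)$ alone, is $\Z(G)+\Z(H)$. We do not decide the conjecture. We prove that $\Z(G\cp H)\ge(\Z(G)\Z(H)/6)^{2/3}$ always, and that the conjectured bound holds up to a constant factor whenever one factor has bounded treewidth (Theorem~\ref{t:product}).

\item Question 6.1 of \cite{CHKMS}, restated as a conjecture in \cite{CP}, asks whether $\ft(G)\le\M(G)$ and whether $\Z^*(G)\le\M(G)$. Mojallal \cite{Moj} recently disproved the second inequality, using graphs with $\ft(G)=\M(G)$. We disprove the first, which is the weaker of the two (Theorem~\ref{t:counter}). So independence cannot be dropped from the inequality $\ift(G)\le\M(G)$.
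\end{itemize}

Theorem~\ref{t:EP} is proved in Section~\ref{s:forts}, and Theorems~\ref{t:tw} and~\ref{t:main} are proved in Section~\ref{s:tw}.

\section{Forts and tree decompositions}\label{s:forts}

In this section we bound $\Z(G)$ and $\Z_+(G)$ in terms of treewidth and the corresponding maximum nullity. A set of vertices is \emph{connected} if it induces a connected subgraph. For $W\subseteq V(G)$, let $\partial W$ be the set of vertices outside $W$ that have a neighbor in $W$.

The parameter $\M_+(G)$ is the largest nullity of a positive semidefinite matrix in $\Sym(G)$. The parameter $\Z_+(G)$ is defined like $\Z(G)$, but with a more generous rule: a filled vertex $u$ may force $v$ if $v$ is the only neighbor of $u$ in some component of the subgraph induced by the unfilled vertices.

The first assertion below is a special case of a theorem of Furst, Hutchens, Mitchell and Zhang \cite{FHMZ}, and we use their construction.

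\begin{proposition}\label{p:indep}
If $G$ has an independent family of $p$ forts, then $\M(G)\ge p$. If these forts are connected, then $\M_+(G)\ge p$.
\end{proposition}

\begin{proof}
Let the forts be $F_1,\dots,F_p$, and let $F$ be their union. Listing $F$ first, define
\[
A=\begin{bmatrix}L&B^T\\ B&C+\lambda I\end{bmatrix}\in\Sym(G),
\]
where $L$ is the Laplacian matrix of $G[F]$ and $C$ is the adjacency matrix of $G-F$. The matrix $B$ has the required pattern, and each of its rows sums to zero over each $F_i$. This can be arranged because no vertex outside $F$ has exactly one neighbor in $F_i$. Each $F_i$ is a union of components of $G[F]$, so its incidence vector lies in $\ker L\cap\ker B$. Hence $\nul A\ge p$.

If the forts are connected, their incidence vectors span $\ker L$, so $B=YL$ for some matrix $Y$. Then $A$ is congruent to $L\oplus(C+\lambda I-YLY^T)$, which is positive semidefinite for large $\lambda$.
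\end{proof}

A \emph{tree decomposition} of $G$ consists of a tree $T$ and a nonempty subtree $T_v$ for each $v\in V(G)$, such that $T_u$ meets $T_v$ whenever $uv\in E(G)$. The \emph{bag} of a node $t$ is $B_t=\{v:t\in T_v\}$. The \emph{treewidth} $\tw(G)$ is the least $w$ for which there is a tree decomposition whose bags all have size at most $w+1$. If $W$ is connected, then $\bigcup_{v\in W}T_v$ is a subtree. We need the following classical fact. Its use for passing from packing to covering goes back to Robertson and Seymour \cite{RS}.

\begin{lemma}[\cite{GL}]\label{l:helly}
For any family of nonempty subtrees of a tree, the largest number of pairwise disjoint members equals the least number of nodes that meet all members. In particular, pairwise intersecting subtrees have a common node.
\end{lemma}

A minimal fort need not be connected, so it can lie on both sides of a bag without meeting it. The next lemma deals with such forts.

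\begin{lemma}\label{l:glue}
Let $X\subseteq V(G)$, and let $V(G)\setminus X$ be the disjoint union of sets $W_1,\dots,W_m$. Suppose that no edge joins two of these sets and that none of them contains a fort of $G$. For $x\in X$, let $n(x)$ be the number of indices $i$ with $x\in\partial W_i$. Then
\[
\Z(G)\le\sum_{x\in X}\max\{1,n(x)\}.
\]
\end{lemma}

\begin{proof}
The set $V(G)\setminus W_i$ meets every fort, so it is zero forcing. Fix a chronological list $\mathcal L_i$ of forces by which it fills $W_i$. Every force in $\mathcal L_i$ is performed by a vertex of $W_i$ or of $\partial W_i\subseteq X$. Call a force in $\mathcal L_i$ \emph{premature} if it is performed by a vertex of $\partial W_j$ for some $j>i$. Let $S$ consist of $X$ and the targets of all premature forces. A vertex forces at most once in each list, so $x\in X$ performs at most $\max\{0,n(x)-1\}$ premature forces. Hence $|S|\le\sum_{x\in X}\max\{1,n(x)\}$.

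Starting from $S$, run through $\mathcal L_1,\dots,\mathcal L_m$ in order, skipping every force whose target is already filled. Let $u\to v$ be a force of $\mathcal L_i$ that is not skipped. It is not premature, so $u$ and all its neighbors lie in $X\cup W_1\cup\dots\cup W_i$. Those outside $W_i$ are filled already. Those in $W_i\setminus\{v\}$ are targets of earlier forces of $\mathcal L_i$, so they are filled too. Thus the force is valid, and $S$ is a zero forcing set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:EP}]
The first inequality is Proposition~\ref{p:indep}. For the second, let $w=\tw(G)$ and take a tree decomposition with bags of size at most $w+1$. We may assume that $T$ has maximum degree at most three, since a node of larger degree can be replaced by a path of nodes with the same bag.

For a subtree $U$ of $T$, put $W(U)=\{v:T_v\subseteq U\}$. If $U$ and $U'$ are disjoint, then $W(U)$ and $W(U')$ are disjoint and no edge joins them. Call $U$ \emph{heavy} if $W(U)$ contains a fort of $G$. There are at most $\ift(G)$ pairwise disjoint heavy subtrees. By Lemma~\ref{l:helly}, some set $Q$ of at most $\ift(G)$ nodes meets every heavy subtree.

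Let $X=\bigcup_{t\in Q}B_t$, let $U_1,\dots,U_m$ be the components of $T-Q$, and let $W_i=W(U_i)$. No $U_i$ is heavy, so these sets satisfy the hypotheses of Lemma~\ref{l:glue}. If $x\in\partial W_i$, then $T_x$ meets $U_i$ but is not contained in it, so $T_x$ contains a node of $Q$ adjacent to $U_i$. Each node of $Q$ is adjacent to at most three of the $U_i$. Therefore $\max\{1,n(x)\}\le3|Q\cap T_x|$ for every $x\in X$, and
\[
\Z(G)\le3\sum_{x\in X}|Q\cap T_x|=3\sum_{t\in Q}|B_t|\le3(w+1)\ift(G).\qedhere
\]
\end{proof}

\begin{example}\label{e:cliques}
Let $G$ be the disjoint union of $p$ copies of $K_{w+1}$, where $w\ge1$. Then $\tw(G)=w$, $\ift(G)=p$ and $\Z(G)=wp$. So the upper bound in Theorem~\ref{t:EP} is optimal up to a constant factor for all $w$ and $p$.
\end{example}

The positive semidefinite case is simpler, because only connected forts matter (compare \cite{SMH}).

\begin{proposition}\label{p:psd}
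For every graph $G$, $\Z_+(G)\le(\tw(G)+1)\M_+(G)$.
\end{proposition}

\begin{proof}
Take an optimal tree decomposition, and associate the subtree $\bigcup_{v\in F}T_v$ with each connected fort $F$. Forts with pairwise disjoint subtrees are independent. By Proposition~\ref{p:indep} and Lemma~\ref{l:helly}, some union $X$ of at most $\M_+(G)$ bags meets every connected fort. If the positive semidefinite process started from $X$ stalled, then each component of the unfilled subgraph would be a connected fort disjoint from $X$. Hence $X$ fills $G$.
\end{proof}

\section{Treewidth and maximum nullity}\label{s:tw}

In this section we prove Theorem~\ref{t:tw} and deduce the main theorem. We first construct matrices of nullity $k$ on graphs that have $k$ independent vertices with well-linked neighborhoods. We then find such a graph as a minor of every graph whose treewidth is at least about $k^2$. Disjoint paths are always vertex-disjoint, and a path may consist of a single vertex.

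\subsection{Matrices from linked neighborhoods}

We write $A[U,U']$ for the submatrix of $A$ with rows $U$ and columns $U'$. The next lemma is a form of the known principle that generic weights turn connectivity into rank; compare \cite{LLW}.

\begin{lemma}\label{l:generic}
For every graph $R$ there is a positive definite matrix $P\in\Sym(R)$ with the following property. If $U,U'\subseteq V(R)$ are joined by $r$ disjoint paths, then $\rank P^{-1}[U,U']\ge r$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the vector space of symmetric matrices whose off-diagonal entries vanish outside $E(R)$. Fix $r$ disjoint paths, with set of first vertices $U_0$ and set of last vertices $U_0'$. We claim that the polynomial $P\mapsto\det\bigl((\operatorname{adj}P)[U_0,U_0']\bigr)$ is not identically zero on $\mathcal V$.

Let $P_0\in\mathcal V$ have diagonal entries $3$, entries $-1$ on the edges of the paths, and zeros elsewhere. It is positive definite and block diagonal, with one tridiagonal block for each path. In the inverse of such a block, the entry indexed by the two ends of the path is the reciprocal of the determinant of the block. Thus $P_0^{-1}[U_0,U_0']$, suitably ordered, is diagonal and nonsingular. This proves the claim.

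There are finitely many systems of paths, and the positive definite matrices in $\Sym(R)$ form a nonempty open subset of $\mathcal V$. Choose $P$ in this subset at which none of the polynomials vanishes.
\end{proof}

We now choose vectors one at a time, each orthogonal to the earlier ones, in the spirit of Lov\'asz, Saks and Schrijver \cite{LSS}. Here the vectors have prescribed supports, and the inner product is given by $P^{-1}$.

\begin{proposition}\label{p:hubs}
Let $k\ge2$, let $c_1,\dots,c_k$ be distinct pairwise nonadjacent vertices of a graph $H$, and put $R=H-\{c_1,\dots,c_k\}$ and $N_j=N_H(c_j)$. Suppose that for all $i<j$ there are $2i$ disjoint paths in $R$ from $N_i$ to $N_j$. Then $\nu(H)\ge k$.
\end{proposition}

\begin{proof}
Take $P\in\Sym(R)$ from Lemma~\ref{l:generic}. We construct $a_1,\dots,a_k\in\R^{V(R)}$ so that, with $y_j=P^{-1}a_j$, the following hold for each $j$:
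\begin{enumerate}
\item[(a)] $a_j$ has support exactly $N_j$;
\item[(b)] $a_j^Ty_i=0$ for all $i<j$;
\item[(c)] for all $l>j$ and $u\in N_l$, the restrictions of $y_1,\dots,y_j$ to $N_l\setminus\{u\}$ are linearly independent.
\end{enumerate}

Suppose that $a_1,\dots,a_{j-1}$ have been chosen. Let $E$ be the space of vectors $a$ supported within $N_j$ such that $a^Ty_i=0$ for all $i<j$. It has codimension at most $j-1$ in $\R^{N_j}$.

Let $u\in N_j$. By (c) for the index $j-1$, the vectors $y_1,\dots,y_{j-1}$ are independent on $N_j\setminus\{u\}$; this is vacuous if $j=1$. So the equations defining $E$ have a solution with $a(u)=1$, and $\{a\in E:a(u)=0\}$ is a proper subspace of $E$.

Next let $l>j$ and $u\in N_l$. The matrix $P^{-1}[N_l\setminus\{u\},N_j]$ has rank at least $2j-1$, so it maps $E$ onto a space of dimension at least $(2j-1)-(j-1)=j$. Hence the vectors $a\in E$ whose image lies in the span of the restrictions of $y_1,\dots,y_{j-1}$ also form a proper subspace of $E$.

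A real vector space is not a finite union of proper subspaces. Choose $a_j\in E$ outside all the subspaces just listed. Then (a)--(c) hold for $j$.

Let $B$ have columns $a_1,\dots,a_k$, and put
\[
A=\begin{bmatrix}P&B\\ B^T&B^TP^{-1}B\end{bmatrix},
\qquad
\Phi=\begin{bmatrix}-P^{-1}B\\ I_k\end{bmatrix}.
\]
By (b), the matrix $B^TP^{-1}B$ is diagonal, so (a) gives $A\in\Sym(H)$. The block $P$ is positive definite and its Schur complement is zero. Thus $A$ is positive semidefinite of nullity $k$, and the columns of $\Phi$ form a basis of $\ker A$.

It remains to verify the Strong Arnold Property. Let $X$ be symmetric with $AX=0$, and suppose that $X$ vanishes on the diagonal and on $E(H)$. Then $X=\Phi Q\Phi^T$ for a symmetric $k\times k$ matrix $Q=[q_{ij}]$. In particular,
\[
X_{c_jc_j}=q_{jj}\qquad\text{and}\qquad X_{uc_j}=-\sum_{i=1}^kq_{ij}\,y_i(u)\quad(u\in V(R)).
\]
Suppose that $Q\ne0$, and let column $j$ be its last nonzero column. Then $q_{jj}=0$, and $q_{ij}=q_{ji}=0$ for $i>j$. Since $X_{uc_j}=0$ for $u\in N_j$, the vector $\sum_{i<j}q_{ij}y_i$ vanishes on $N_j$. By (c), all its coefficients are zero. So column $j$ is zero, a contradiction. Hence $X=0$.
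\end{proof}

\subsection{Linked neighborhoods from treewidth}

We use the following part of the duality theorem of Seymour and Thomas.

\begin{theorem}[\cite{ST}]\label{t:haven}
If $\tw(G)\ge w$, then there is a map $\beta$ that assigns to each $X\subseteq V(G)$ with $|X|\le w$ the vertex set of a component of $G-X$, in such a way that $\beta(Y)\subseteq\beta(X)$ whenever $X\subseteq Y$.
\end{theorem}

The next lemma is a variant of the mesh lemma of Diestel, Jensen, Gorbunov and Thomassen \cite{DJGT}; see also Leaf and Seymour \cite{LS}. The exchange argument is theirs, adapted to several connected sets.

\begin{lemma}\label{l:mesh}
Let $d_1,\dots,d_k$ be positive integers with sum $h$ and maximum $d$, and suppose that $\tw(G)\ge h+d-1$. Then there are pairwise disjoint nonempty connected sets $C_1,\dots,C_k,R\subseteq V(G)$ such that, for all $i\ne j$, the graph $G[R]$ contains $\min\{d_i,d_j\}$ disjoint paths from $R\cap\partial C_i$ to $R\cap\partial C_j$.
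\end{lemma}

\begin{proof}
Take $\beta$ from Theorem~\ref{t:haven} with $w=h+d-1$. A \emph{configuration} consists of pairwise disjoint sets $C_1,\dots,C_k$, each empty or connected, and subsets $X_i\subseteq C_i$ with $|X_i|\le d_i$, subject to the following condition: with $X=\bigcup_iX_i$, the set $R=\beta(X)$ is disjoint from every $C_i$. Taking all $C_i$ empty gives a configuration. Choose a configuration with $|R|$ minimum and, subject to this, with $|X|$ minimum.

First, every $x\in X$ has a neighbor in $R$. Otherwise $R$ is a component of $G-(X\setminus\{x\})$, so $\beta(X\setminus\{x\})=R$, and $x$ could be removed from $X$.

Second, $|X_i|=d_i$ for every $i$. Suppose that $|X_i|<d_i$. If $X_i\ne\emptyset$, add to both $C_i$ and $X_i$ a vertex $v\in R$ with a neighbor in $X_i$. If $X_i=\emptyset$, replace both $C_i$ and $X_i$ by $\{v\}$ for any $v\in R$. Since $\beta(X\cup\{v\})\subseteq R\setminus\{v\}$, either change gives a configuration with smaller $|R|$.

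Now fix $i\ne j$. Let $G'$ be obtained from $G[R\cup X_i\cup X_j]$ by deleting the edges with no end in $R$. Let $\mathcal P$ be a largest family of disjoint paths in $G'$ from $X_i$ to $X_j$, each meeting $X_i\cup X_j$ only in its ends. The interiors of these paths are nonempty paths in $G[R]$ from $\partial C_i$ to $\partial C_j$. It therefore suffices to show that $|\mathcal P|\ge\min\{d_i,d_j\}$.

Suppose not. By Menger's theorem, there is a set $S$, consisting of one vertex from each path of $\mathcal P$, that meets every path from $X_i$ to $X_j$ in $G'$. As $|X\cup S|\le h+d-1$, the set $R'=\beta(X\cup S)\subseteq R\setminus S$ is defined. It is connected, so it cannot have neighbors in both $X_i\setminus S$ and $X_j\setminus S$. By symmetry, assume that it has none in $X_i\setminus S$. Then
\begin{equation}\label{e:boundary}
\partial R'\subseteq X':=(X\setminus X_i)\cup S .
\end{equation}
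Thus $R'$ is a component of $G-X'$. Since $X'\subseteq X\cup S$, it follows that $\beta(X')=R'$.

For $s\in S\setminus X_j$, let $P_s$ be the segment from $X_i$ to $s$ of the path of $\mathcal P$ containing $s$. All vertices of $P_s$ other than $s$ lie in $(X_i\cup R)\setminus S$, which is disjoint from $X'$. The segment starts outside $R'$, so by \eqref{e:boundary} it never enters $R'$. It also avoids every $C_l$ with $l\ne i$. Add all the segments $P_s$ to $C_i$, and replace $X_i$ by $S\setminus X_j$. The result is a configuration in which $X'$ and $R'$ take the place of $X$ and $R$. We have $|R'|\le|R|$, and $|X'|<|X|$ because $|S|<d_i=|X_i|$. This contradicts the choice of the configuration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tw}]
Write $\nu=\nu(G)$ and $k=\nu+1$. Let $d_i=2i$ for $i\le\nu$, and let $d_k=2\nu$. These numbers have sum $\nu^2+3\nu$ and maximum $2\nu$. Suppose that $\tw(G)\ge\nu^2+5\nu-1$, and apply Lemma~\ref{l:mesh}. Delete all vertices outside $R\cup C_1\cup\dots\cup C_k$, contract each $C_i$ to a vertex $c_i$, and delete all edges between the vertices $c_i$. Since $\min\{d_i,d_j\}=2i$ for $i<j$, the resulting minor $H$ satisfies the hypothesis of Proposition~\ref{p:hubs}. Minor monotonicity \cite{CdV} (see also \cite{twparam}) gives $\nu(G)\ge\nu(H)\ge\nu+1$, a contradiction.

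For optimality we use a standard dimension count; compare \cite{HHMS}. If a symmetric matrix $A$ has nullity $r$, then the symmetric matrices $X$ with $AX=0$ form a space of dimension $\binom{r+1}2$. If $A\in\Sym(G)$ has the Strong Arnold Property, each such $X$ is determined by its entries on the diagonal and on the edges. Hence $\binom{\nu(G)+1}2\le|V(G)|+|E(G)|$. For a cubic graph of order $n$, this gives $\nu(G)^2<5n$. Cubic expanders have treewidth at least $cn$ for a constant $c>0$ \cite{GM}. So they have unbounded treewidth and satisfy $\tw(G)\ge\frac c5\nu(G)^2$.
\end{proof}

\subsection{Proof of the main theorem and consequences}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\nu(G)\ge1$, Theorem~\ref{t:tw} gives
\[
\tw(G)+1\le\nu(G)^2+5\nu(G)-1\le5\nu(G)^2 .
\]
By Theorem~\ref{t:EP} and Proposition~\ref{p:psd},
\[
\Z(G)\le15\,\nu(G)^2\ift(G)\qquad\text{and}\qquad\Z_+(G)\le5\,\nu(G)^2\M_+(G).
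\]
Finally, $\nu(G)\le\M_+(G)\le\M(G)$ and $\ift(G)\le\M(G)$.
\end{proof}

The argument for Theorem~\ref{t:aim} uses neither symmetry nor the real field. So the real symmetric problem controls its nonsymmetric version over every field.

\begin{corollary}
Let $A$ be a square matrix over any field, not necessarily symmetric, whose off-diagonal entry $A_{uv}$ is nonzero exactly when $uv\in E(G)$. Then $\nul A\le15\M(G)^3$.
\end{corollary}

\begin{remark}
The Gram dimension $\gd(G)$ is the least $r$ such that every positive semidefinite matrix indexed by $V(G)$ agrees, on the diagonal and on $E(G)$, with one of rank at most $r$. Laurent and Varvitsiotis \cite{LV} showed that $\nu(G)\le\gd(G)\le\tw(G)+1$. Theorem~\ref{t:tw} gives the converse bound $\tw(G)\le\gd(G)^2+5\gd(G)-2$.
\end{remark}

\section{Bounds for Cartesian products}\label{s:product}

In this section we apply Theorem~\ref{t:EP} to the \emph{Cartesian product} $G\cp H$. This graph has vertex set $V(G)\times V(H)$, and two vertices are adjacent when they agree in one coordinate and are adjacent in the other. A product of two forts is a fort, and from this it is shown in \cite{CHKMS} that
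\begin{equation}\label{e:fortproduct}
\Z(G\cp H)\ge\Z^*(G)\Z(H)\ge\ft(G)\Z(H).
\end{equation}
By Theorem~\ref{t:EP}, this bound is weak only when $G$ has large treewidth. If both factors have large treewidth, then so does the product. Inequalities of this kind are due to Kaul \cite{Kaul}, building on \cite{KOY}. We include a proof of the form we need, with no claim of novelty.

\begin{lemma}\label{l:twproduct}
For all graphs $G$ and $H$, $\tw(G\cp H)+1\ge\frac12(\tw(G)+1)(\tw(H)+1)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{t:haven} to $H$ with $w=\tw(H)$, and let $\mathcal B=\{\beta(X):|X|\le\lfloor w/2\rfloor\}$. Any two members $\beta(X)$ and $\beta(X')$ intersect, because both contain $\beta(X\cup X')$. A set that meets every member of $\mathcal B$ has at least $\lfloor w/2\rfloor+1\ge(w+1)/2$ vertices.

Take an optimal tree decomposition of $G\cp H$. For $g\in V(G)$ and $W\in\mathcal B$, the set $\{g\}\times W$ is connected, so the nodes whose bags meet it form a subtree $T(g,W)$. Suppose that $g$ and $g'$ are equal or adjacent. For $h\in W\cap W'$, some bag contains both $(g,h)$ and $(g',h)$, so $T(g,W)$ meets $T(g',W')$. By Lemma~\ref{l:helly}, the subtrees $T_g=\bigcap_{W\in\mathcal B}T(g,W)$ are nonempty, and $T_g$ meets $T_{g'}$ whenever $gg'\in E(G)$. They form a tree decomposition of $G$, so some node lies in $T_g$ for at least $\tw(G)+1$ vertices $g$. For each such $g$, the original bag of this node contains at least $(w+1)/2$ vertices of $\{g\}\times V(H)$.
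\end{proof}

\begin{theorem}\label{t:product}
For all graphs $G$ and $H$,
\[
\Z(G\cp H)\ge\frac{\Z(G)\Z(H)}{3(\min\{\tw(G),\tw(H)\}+1)}
\qquad\text{and}\qquad
\Z(G\cp H)\ge\left(\frac{\Z(G)\Z(H)}6\right)^{2/3}.
\]
\end{theorem}

\begin{proof}
Put $z=\Z(G\cp H)$, $a=\tw(G)+1$ and $b=\tw(H)+1$. Since $\ft\ge\ift$, Theorem~\ref{t:EP} and \eqref{e:fortproduct} give
\[
z\ge\frac{\Z(G)\Z(H)}{3a}\qquad\text{and}\qquad z\ge\frac{\Z(G)\Z(H)}{3b}.
\]
This proves the first bound. The zero forcing number of a graph is at least $1$ and at least its treewidth \cite{twparam}. Hence $2z\ge\tw(G\cp H)+1$, and Lemma~\ref{l:twproduct} gives $z\ge ab/4$. Multiplying the three bounds on $z$ yields $z^3\ge\Z(G)^2\Z(H)^2/36$.
\end{proof}

When $\Z(G)=\Z(H)=k$, the second bound has order $k^{4/3}$, while the additive bound of \cite{CHKMS} is $2k$.

\section{Graphs satisfying $\ft(G)>\M(G)$}\label{s:counter}

In this section we show that disjoint forts need not account for as many independent null vectors. They do if symmetry of the matrix is not required \cite[Proposition 6.3]{CHKMS}. Furst et al.\ \cite{FHMZ} found an obstruction in the symmetric case. Two disjoint forts cannot both be supports of null vectors of one matrix in $\Sym(G)$ if the bipartite graph between them has a bridge. Their example consists of two $4$-cycles joined by an edge. This does not bound $\M(G)$, since null vectors with other supports may exist. We build on their example and control all null vectors.

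Let $J$ consist of the $4$-cycles $a_1b_1a_2b_2$ and $a_3b_3a_4b_4$ together with the edges $a_2a_3$, $b_2b_3$ and $a_2b_3$. Take disjoint copies $J_1,\dots,J_n$ of $J$. For each $p$, add a vertex $s_p$ adjacent to the vertices $a_2,a_3$ of $J_p$, and a vertex $t_p$ adjacent to the vertices $b_2,b_3$ of $J_p$ (see Figure~\ref{f:gadget}). Finally, add the edges $s_ps_{p+1}$ for $1\le p\le n-1$ and $t_pt_{p+2}$ for $1\le p\le n-2$. Call the resulting connected graph $G_n$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1pt,minimum size=7mm}]
\node (b1) at (0,1.3) {$b_1$}; \node (a2) at (2,1.3) {$a_2$};
\node (a3) at (4,1.3) {$a_3$}; \node (b4) at (6,1.3) {$b_4$};
\node (a1) at (0,0) {$a_1$};   \node (b2) at (2,0) {$b_2$};
\node (b3) at (4,0) {$b_3$};   \node (a4) at (6,0) {$a_4$};
\node (s) at (3,2.3) {$s_p$};  \node (t) at (3,-1) {$t_p$};
\foreach \x/\y in {b1/a2,a2/a3,a3/b4,a1/b2,b2/b3,b3/a4,b1/a1,a2/b2,a3/b3,b4/a4,a2/b3,s/a2,s/a3,t/b2,t/b3}
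  \draw[thick] (\x)--(\y);
\end{tikzpicture}
\caption{The graph $J_p$ with the vertices $s_p$ and $t_p$.}\label{f:gadget}
\end{figure}

\begin{lemma}\label{l:gadget}
Let $B\in\Sym(J)$. Let $\sigma(y)=\alpha y(a_2)+\alpha'y(a_3)$ and $\tau(y)=\gamma y(b_2)+\gamma'y(b_3)$, where all four coefficients are nonzero. Then $\nul B\le2$. If $\nul B=2$, then $\sigma$ and $\tau$ do not both vanish on $\ker B$.
\end{lemma}

\begin{proof}
The set $\{a_2,a_3,b_2,b_3\}$ is zero forcing in $J$, by the forces $a_2\to b_1$, $b_2\to a_1$, $a_3\to b_4$ and $b_3\to a_4$. The set $\{a_1,b_1\}$ fills it, by the forces $a_1\to b_2$, $b_1\to a_2$, $b_2\to b_3$ and $a_2\to a_3$. Hence $\nul B\le2$.

Suppose that $y,z$ is a basis of $\ker B$ and that $\sigma$ and $\tau$ vanish on $\ker B$. Put $\omega(u,v)=y(u)z(v)-z(u)y(v)$. Then $\omega(a_2,a_3)=\omega(b_2,b_3)=0$. For each vertex $u$ we have $\sum_vB_{uv}\,\omega(u,v)=0$. Add these equations over $u\in\{a_1,a_2,b_1,b_2\}$. Because $B$ is symmetric and $\omega$ is antisymmetric, the terms with $v$ in this set cancel. What remains is
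\[
B_{a_2a_3}\,\omega(a_2,a_3)+B_{b_2b_3}\,\omega(b_2,b_3)+B_{a_2b_3}\,\omega(a_2,b_3)=0 .
\]
Thus $\omega(a_2,b_3)=0$, so some nonzero $x\in\ker B$ vanishes at $a_2$ and $b_3$. As $\sigma(x)=\tau(x)=0$, it also vanishes at $a_3$ and $b_2$. These four vertices form a zero forcing set, so $x=0$, a contradiction.
\end{proof}

\begin{theorem}\label{t:counter}
For every $n\ge2$,
\[
\ft(G_n)\ge2n\qquad\text{and}\qquad\M(G_n)\le2n+3-\lfloor n/5\rfloor .
\]
In particular, $\ft(G_n)>\M(G_n)$ for $n\ge20$, and the difference grows linearly with the order of $G_n$.
\end{theorem}

\begin{proof}
In each copy $J_p$, every $a_i$ has at least two neighbors among $b_1,\dots,b_4$, and every $b_i$ has at least two among $a_1,\dots,a_4$. Each of $s_p$ and $t_p$ has two neighbors in one of these sets and none in the other. So both sets are forts of $G_n$, and $\ft(G_n)\ge2n$.

Let $A\in\Sym(G_n)$. Let $E_p$ be the kernel of the principal submatrix of $A$ on $V(J_p)$. For $y\in\R^{V(J_p)}$, put
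\[
\sigma_p(y)=\sum_{u\in V(J_p)}A_{s_pu}\,y(u),\qquad\tau_p(y)=\sum_{u\in V(J_p)}A_{t_pu}\,y(u).
\]
Take the combination of the rows of $Ax=0$ indexed by $V(J_p)$, with coefficients $y\in E_p$. This gives
\begin{equation}\label{e:constraint}
x(s_p)\,\sigma_p(y)+x(t_p)\,\tau_p(y)=0\qquad(x\in\ker A,\ y\in E_p).
\end{equation}

For $0\le p\le n$, let $\NN_p$ be the space of vectors in $\ker A$ that vanish at $s_1,t_1,t_2$ and on $J_1,\dots,J_p$. Forcing along the edges $s_qs_{q+1}$ and $t_qt_{q+2}$ shows that
\begin{equation}\label{e:vanish}
\text{every $x\in\NN_p$ vanishes at all $s_q$ with $q\le p+1$ and at all $t_q$ with $q\le p+2$.}
\end{equation}
In particular $\NN_n=0$. By \eqref{e:vanish}, restriction to $J_p$ maps $\NN_{p-1}$ onto a subspace $Y_p$ of $E_p$, and the kernel of this map is $\NN_p$. Therefore
\begin{equation}\label{e:count}
\nul A\le3+\dim\NN_0=3+\sum_{p=1}^n\dim Y_p .
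\end{equation}

By Lemma~\ref{l:gadget}, $\dim Y_p\le2$. Call $p$ \emph{full} if $\dim Y_p=2$, in which case $Y_p=E_p$. A full index $p$ has \emph{type $s$} if $\sigma_p$ is nonzero on $E_p$, and \emph{type $t$} otherwise. If $p$ has type $t$, then $\tau_p$ is nonzero on $E_p$ by Lemma~\ref{l:gadget}.

The indices $p$ and $p+1$ cannot both have type $s$. Indeed, if $p$ has type $s$, choose $x\in\NN_{p-1}$ with $\sigma_p(x|_{J_p})\ne0$. By \eqref{e:vanish}, we have $x(t_{p+1})=0$, and row $s_p$ of $Ax=0$ gives $x(s_{p+1})\ne0$. Then \eqref{e:constraint} shows that $\sigma_{p+1}$ vanishes on $E_{p+1}$.

The indices $p$ and $p+2$ cannot both have type $t$. Suppose that they do, and choose $x\in\NN_{p-1}$ with $\tau_p(x|_{J_p})\ne0$. By \eqref{e:vanish}, row $t_p$ gives $x(t_{p+2})\ne0$. Since $\sigma_{p+2}$ vanishes on $E_{p+2}$, equation \eqref{e:constraint} shows that $\tau_{p+2}$ does too, a contradiction.

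Now suppose that five consecutive indices are full. None of the middle three has type $s$, since the indices on either side of it would then both have type $t$. So the second and the fourth both have type $t$, which is impossible. Hence at least $\lfloor n/5\rfloor$ indices are not full, and \eqref{e:count} gives the bound.
\end{proof}

\section{Concluding remarks}

\subsection{Summary of bounds}

Table~\ref{tab:summary} collects the inequalities proved here. Each holds for all graphs.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
Result & Bound & Optimal up to a constant factor?\\
\midrule
Theorem~\ref{t:main} & $\Z(G)\le15\M(G)^3$ & not determined here\\
Theorem~\ref{t:main} & $\Z_+(G)\le5\M_+(G)^3$ & not determined here\\
Theorem~\ref{t:EP} & $\Z(G)\le3(\tw(G)+1)\ift(G)$ & yes (Example~\ref{e:cliques})\\
Theorem~\ref{t:tw} & $\tw(G)\le\nu(G)^2+5\nu(G)-2$ & yes (cubic expanders)\\
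Theorem~\ref{t:product} & $\Z(G\cp H)\ge(\Z(G)\Z(H)/6)^{2/3}$ & not determined here\\
\bottomrule
\end{tabular}
\caption{Summary of the bounds.}\label{tab:summary}
\end{table}

Theorem~\ref{t:EP} also shows that $\ft$, $\Z^*$, $\M$ and $\Z$ agree up to a factor of $3(w+1)$ on graphs of treewidth at most $w$.

\subsection{Questions}

The two ingredients of Theorem~\ref{t:main} are each optimal, but they need not be tight on the same graph.

\begin{question}
Is there a constant $C$ such that $\Z(G)\le C\M(G)^2$ for every graph $G$?
\end{question}

An exponent below $2$ would give every cubic expander of order $n$ a matrix of nullity $\Omega(n^{1/2+\varepsilon})$ for some $\varepsilon>0$. By the dimension count in Section~\ref{s:tw}, such matrices cannot have the Strong Arnold Property when $n$ is large, so a different kind of construction would be needed.

\begin{question}
What is the supremum of the exponents $\alpha$ for which there is a constant $c>0$ with $\Z(G\cp H)\ge c\,(\Z(G)\Z(H))^\alpha$ for all graphs $G$ and $H$?
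\end{question}

Theorem~\ref{t:product} and the graphs in \cite{CHKMS} with $\Z(G\cp H)=\Z(G)\Z(H)+1$ place this supremum between $2/3$ and $1$.

\end{document}
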